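# Linear resolutions and sharp regularity bounds for curves in products of projective spaces

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\Bbbk$ be an algebraically closed field of any characteristic, and let $\mathbb P=\mathbb P^{r_1}\times\dots\times\mathbb P^{r_n}$ with $n\ge2$ and all $r_i\ge 1$. Let $C\subset\mathbb P$ be an integral, possibly singular curve whose projection to each factor is nondegenerate. Write $\varepsilon_i$ for the standard basis of $\mathbb Z^n$, and put
$$d_i=\deg\mathcal O_C(\varepsilon_i),\qquad e_i=d_i-r_i+1\ge1 .$$
Order the factors so that $e_1\le\dots\le e_n$.

A sheaf $\mathcal F$ is *$m$-regular* if $H^{|w|}(\mathcal F(m-w))=0$ for all nonzero $w\in\mathbb N^n$. In that case $\mathcal F(m)$ is globally generated, and $\mathcal F$ is $m'$-regular for all $m'\ge m$ [MS1, Theorem 1.4].

A *linear resolution of degree $t$* is an exact sequence
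$$0\to\mathcal E_l\to\dots\to\mathcal E_0\to\mathcal I_C\to0$$
in which $\mathcal E_i$ is a sum of line bundles $\mathcal O(-m)$ with $m\in\mathbb N^n$ and $|m|=t+i$. If one exists, forms of total degree $t$ cut out $C$ as a scheme.

### Previous results

Gruson, Lazarsfeld and Peskine [GLP] settled the case of one factor. For products, the best results I know are the following.

* Cobb [C, Theorem A] states that a smooth $C$ has a linear resolution of degree $a=e_{n-1}+e_n$.
* For integral $C$, Cobb [C, Proposition B] gives a regularity bound whose $i$th coordinate is $a$ if $r_i\ge2$, and $a-e_i$ if $r_i=1$.
* Lozovanu [L] gives $(e_2,e_1)$-regularity when $n=2$, $\Bbbk=\mathbb C$, $r_1,r_2\ge2$, $C$ is smooth, and both projections are birational onto their images.

Lozovanu and Smith [LS, §4] ask for the optimal regularity bounds in terms of the multidegree.

Two caveats apply to these results, which we do not use. First, the proof of [C, Theorem A] takes an Eagon–Northcott complex to be exact, and this fails in general. In the introductory example of [C], the matrix is $4\times10$ and drops rank in codimension $3$, whereas exactness requires codimension $7$. Second, the statement in [L] needs a correction when $e_1=1$. The rational curve of bidegree $(2,4)$ in $\mathbb P^2\times\mathbb P^4$ has $H^2(\mathcal I_C(1,-1))=H^1(\mathcal O_{\mathbb P^1}(-2))\neq0$, so it is not $(1,1)$-regular.

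### New results

**Theorem A.** *The sheaf $\mathcal I_C$ has a linear resolution of degree $t$ for every $t\ge e_1+e_n$.*

So the second largest $e_i$ in Cobb's bound is replaced by the smallest, and smoothness is not needed. In particular, Cobb's statement is true.

**Theorem B.** *Let $b=(e_n,e_1,\dots,e_1)$. If $e_1\ge2$, then $\mathcal I_C$ is $b$-regular. If $e_1=1$ and $m\ge b$, then $\mathcal I_C$ is $m$-regular if and only if $\sum m_id_i\ge2\max d_i-1$.*

This extends Lozovanu's bound to any number of factors, any singularities, any projections and any characteristic. The next theorem improves his bound in his own setting.

**Theorem C.** *Order the factors arbitrarily. Suppose that $e_1\ge2$ and that $C$ maps birationally onto its image $Y\subset\mathbb P^{r_1}$. Let $p$ be the arithmetic genus of $Y$, let $\nu\le e_1$ be the largest multiplicity of a point of $Y$, and let $h=\max_{j\ge2}e_j$. Put*
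$$\sigma=\max\Big\{\operatorname{reg}\mathcal I_Y,\ 2+\Big\lfloor\frac{h+2p-2}{d_1}\Big\rfloor\Big\},\qquad s=\max\{\nu,2\}.$$
*Then $\mathcal I_C$ is $(\sigma,s,\dots,s)$-regular and has a linear resolution of degree $\sigma+\nu$. Moreover $\sigma\le e_1+\max\{1,\lfloor h/d_1\rfloor\}$.*

For $n=2$ this is strictly better than $(e_2,e_1)$ whenever $e_2\ge e_1+2$.

**Theorem D (sharpness).**

1. *For all $n\ge2$ and all values $e_1\le e_n$, some smooth curve in $(\mathbb P^1)^n$ with these values is not cut out by forms of total degree less than $e_1+e_n$.*
2. *Fix the $r_i$ and $d_i$, and suppose that $\mathcal I_C$ is $m$-regular for every $C$ with these invariants. Then $m_j\ge e_1$ for all $j\ge2$. If $r_1=1$ or $e_2\le e_1+1$, then also $m_1\ge e_2$. If in addition $e_1\ge 2$ and $e_2=e_n$, the set of such $m$ is exactly $b+\mathbb N^n$.*
3. *Let $Y\subset\mathbb P^{r_1}$ be smooth and nondegenerate, of degree $d_1$ and genus $p$, and let $d_2\ge\max\{1,2p\}$. There is a map $Y\to\mathbb P^1$ of degree $d_2$ whose graph is not $m$-regular for any $m$ with $m_1<2+\lfloor(d_2+2p-2)/d_1\rfloor$.*

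Here are two examples. In each entry the number is the degree of a linear resolution and the vector is a regularity bound.

| Curve | [C] | [L] | This paper |
|---|---|---|---|
| degree $(2,d,\dots,d)$ in $(\mathbb P^1)^n$, with $n\ge3$, $d\ge 2$ | $2d$; $(2d-2,d,\dots,d)$ | not applicable | $d+2$; $(d,2,\dots,2)$ |
| degree $(10,100)$ in $\mathbb P^2\times\mathbb P^2$, birational projections | $108$; $(108,108)$ | $(99,9)$ | $27$; $(18,9)$ |

We treat $C$ as a family of finite schemes over its first projection. The use of Fitting ideals, a general auxiliary line bundle and an inexact Eagon–Northcott complex comes from [GLP]. For reduced points, Lemma 2 follows from the primary decomposition in [CH]. The filtrations in §5 are Stanley filtrations in the sense of [MS2], and Lemma 8 is a form of the linearity of polymatroidal ideals [HT].

## 2. Set-up

The ordering of the factors is used only when we deduce Theorems A, B and D. Let $\rho:C\to Y\subset\mathbb P^{r_1}$ be the first projection onto its image, and define $p,\nu,h$ as in Theorem C. Put
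$$F=\Bbbk(Y),\quad K=\Bbbk(C),\quad\delta=[K:F],\quad D=\deg Y=d_1/\delta,\quad \bar e=D-r_1+1,\quad\mu=\delta\nu .$$

We use the following theorem of [GLP], which is immediate for $r_1\le2$:

> $\mathcal I_Y$ is $(\bar e+1)$-regular. If $Y$ is singular, then also $H^1(\mathcal I_Y(\bar e-1))=0$.

We also have
$$\nu\le\bar e,\qquad \mu\le\delta\bar e\le e_1,\qquad p\le\bar e(\bar e-1)/2. \tag{1}$$
For the first inequality, intersect $Y$ with a hyperplane through a given point and $r_1-1$ other points of $Y$. The middle inequalities follow. For the last, a hyperplane section spans its hyperplane, so its Hilbert function satisfies $H(i)\ge\min\{D,r_1+i-1\}$ for $i\geq1$. Now apply Castelnuovo's count $p\le\sum_{i\ge1}(D-H(i))$.

Recall that $H^1(\mathcal O_Y(k))=0$ when $kD>2p-2$. By (1), this holds for $k\ge\bar e-1$.

Set $\gamma=0$ if $\delta=1$, and $\gamma=\delta p$ otherwise. Call an integer $c\ge0$ *admissible* if
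$$H^1(\mathcal I_Y(k))=0\ \text{ for all }k\ge c,\qquad\text{and}\qquad cD>h+\gamma+2p-2 .$$

**Lemma 1.** *Suppose $h\ge e_1$. Then $h$ is admissible. So is $h-1$, except possibly when $Y$ is smooth and $h=\bar e\ge2$.*

*Proof.* We check the inequality for $c=h-1$. It is clear if $r_1=1$. If $r_1\ge2$, then $D\ge\bar e+1$ and $h\ge\delta\bar e$, so (1) gives
$$(h-1)D-h-2p+2\ \ge\ \bar e(h-\bar e)+1\ \ge\ (\delta-1)\bar e^2+1\ >\ \gamma .$$
The vanishing follows from [GLP], together with projective normality of the rational normal curve when $\bar e=1$. ∎

Let $N=\{2,\dots,n\}$, let $V_j=H^0(\mathcal O_{\mathbb P^{r_j}}(1))$, and let $S'=\operatorname{Sym}(\bigoplus_{j\in N}V_j)$. For $u\in\mathbb N^N$, let $\mathcal I_u$ and $\mathcal R_u$ be the kernel and image of
$$\mathcal O_Y\otimes S'_u\to\rho_*\mathcal O_C(0,u).$$
Put $\mathcal I=\bigoplus\mathcal I_u$ and $\mathcal R=\bigoplus\mathcal R_u$. We write $u(T)=\sum_{j\in T}u_j$ and $\mathbf 1=(1,\dots,1)$.

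**Coordinates.** Fix $j\in N$ and a general $s_0\in V_j$. It does not vanish at any singular point of $C$, and it cuts the image of $C$ in reduced points that span a hyperplane. So we can choose points $q_0,\dots,q_{r_j}$ of the normalization $\widetilde C$ with independent images, such that $s_0$ vanishes at $q_1,\dots,q_{r_j}$.

Extend $s_0$ to a basis $(s_a)$ of $V_j$ with $s_a(q_i)=0$ for $i\ne a$, and put $x_a=s_a/s_0$ for $a\ge1$. The poles of $x_a$ are bounded by the effective divisor
$$Q_a=\operatorname{div}s_0-\sum_{i\ne0,a}q_i,\qquad \deg Q_a=e_j\le h .$$
Likewise, the poles of $x_a$ and $x_{a'}$ are both bounded by one effective divisor $Q_{aa'}$ of degree at most $h+1$.

We call these functions *block $j$*. From now on the index $a$ runs over all blocks. The $x_a$ generate $K$ over $F$. The generic stalk of $\mathcal I_u$ is the space $I_u$ of polynomials in $F[X_a]$ that vanish at $x=(x_a)$ and have degree at most $u_j$ in block $j$.

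For $U\subset N$, let $K_U\subset K$ be generated over $F$ by the blocks in $U$. Put $f(T)=[K:K_{N\setminus T}]$. Let $\tilde f(T)=f(T)$ if $f(T)\ge2$, and $\tilde f(T)=0$ otherwise. Define
$$\Omega=\{u\in\mathbb N^N:\ u(T)\ge\tilde f(T)\text{ for all }T\subset N\}.$$
This set contains every $u\ge\delta\mathbf 1$. It is all of $\mathbb N^N$ if $\delta=1$.

## 3. Equations of the generic fibre

A *minor of type* $X_{a_1}\cdots X_{a_\delta}$ is a polynomial
$$(X_{a_1}-x_{a_1})\beta_1\wedge\dots\wedge(X_{a_\delta}-x_{a_\delta})\beta_\delta\ \in\ \textstyle\bigwedge_F^\delta K\otimes F[X]\cong F[X],\qquad\beta_i\in K .$$
The minors generate the Fitting ideal of the $F[X]$-module $K$, so they vanish at $x$. Every monomial of a minor divides its type, and the type itself has coefficient $\beta_1\wedge\dots\wedge\beta_\delta$.

A *$u$-minor* is the product of a monomial $M$ and a minor, such that $M$ times the type has multidegree at most $u$.

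**Lemma 2.** *If $u\in\Omega$, then $I_u$ is spanned over $F$ by $u$-minors. This holds for any division of the $x_a$ into blocks, with $\Omega$ defined accordingly.*

*Proof.* Let $T_0=\{j:u_j=0\}$. Then $f(T_0)=1$, so the other blocks generate $K$. For nonempty $T$ disjoint from $T_0$ we have $f(T\cup T_0)\le u(T)$. After discarding the blocks in $T_0$, we may therefore assume that $u(T)\ge f(T)$ for all nonempty $T$. (If no block remains, then $I_u=0$.)

Homogenize with one variable $z_j$ for each block, and let $R=F[z,X]$. Consider
$$\varphi:\bigoplus_aK\otimes_F R(-\varepsilon_{j(a)})\to K\otimes_F R,\qquad \beta\mapsto(X_a-z_{j(a)}x_a)\beta ,$$
where $j(a)$ is the block of $a$. Let $J$ be its ideal of maximal minors. We must show that evaluation $(R/J)_u\to K$ is injective.

Let $\mathbf E$ be the Eagon–Northcott complex of $\varphi$ [E, §A2.6]. It has $H_0(\mathbf E)=R/J$, and it is exact wherever $\varphi$ is surjective.

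Let $\Gamma_j$ denote derived local cohomology with respect to the variables of degree $\varepsilon_j$. Let $\check C_j$ be the corresponding Čech functor, so that $\Gamma_j\to\mathrm{id}\to\check C_j$ is a triangle. These functors commute, and we write $\Gamma_T$ and $\check C_U$ for their composites over subsets. The fibre of $\mathbf E\to\check C_N\mathbf E$ is an iterated extension of the complexes $\Gamma_T\check C_{N\setminus T}\mathbf E$ with $T\ne\emptyset$.

On the product of projective spaces over $F$, the cokernel of $\varphi$ is the structure sheaf of the point $Z=\operatorname{Spec}K$. So the homology sheaves of $\mathbf E$ are supported on $Z$, and the zeroth one is $\mathcal O_Z$. Hence $H^0(\check C_N\mathbf E)_u=K$. It now suffices to prove
$$H^0(\Gamma_T\check C_U\mathbf E)_u=0\qquad\text{for }T\neq\emptyset,\ U=N\setminus T. \tag{2}$$

Take the part of $\Gamma_T\mathbf E$ of degree $(u_j)_{j\in T}$ and sheafify it on $\prod_{j\in U}\mathbb P^{r_j}_F$. The group in (2) is the zeroth hypercohomology of a twist of this complex.

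The columns of $\varphi$ from the blocks in $U$ present the pushforward of $\mathcal O_Z$. This sheaf is supported at the closed point $\xi=\operatorname{Spec}K_U$, where it has $f(T)$ minimal generators. So the cohomology sheaves of our complex are supported at $\xi$, and it suffices to show that $H^0$ of the stalk at $\xi$ vanishes.

Work over the polynomial ring over $\mathcal O_\xi$ in the $\ell\ge1$ variables belonging to $T$. Homogeneous row and column operations give $\varphi\cong\mathrm{id}\oplus\varphi'$, where $\varphi'$ has $f(T)$ rows and its columns have total degree $0$ or $1$.

Removing an identity block does not change the Eagon–Northcott complex up to graded quasi-isomorphism. Indeed, for a $1\times1$ block $v\mapsto g$, wedging with $v$ in positive homological degrees embeds the smaller complex in the larger. The quotient is exact, because the component $\iota_v\otimes\partial_g$ of its differential maps the summands containing $v$ isomorphically onto the others.

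So we may use the complex $\mathbf E'$ of $\varphi'$. Its term $E'_\ell$ is free and generated in total degrees at most $f(T)+\ell-1$. The local cohomology of the polynomial ring lies in cohomological degree $\ell$ and in total degrees at most $-\ell$. Hence $H^0(\Gamma_T\mathbf E')$ is a subquotient of $H^\ell(\Gamma_TE'_\ell)$, which vanishes in total degrees at least $f(T)$. Since $u(T)\ge f(T)$, this proves (2). ∎

Call a minor *special* if $\beta_1=\beta_2$ and $a_1,a_2$ lie in the same block. A special minor has total degree at most $\delta-1$.

**Lemma 3.** *If $u\ge(\delta-1)\mathbf 1$, then $I_u$ is spanned by $u$-minors and special minors.*

*Proof.* A monomial of multidegree at most $u$ and total degree at least $\delta$ is the top term of a $u$-minor whose other monomials divide it. So it suffices to treat an element $P\in I_u$ of total degree at most $\delta-1$.

Apply Lemma 2 in degree $\delta$, with all variables placed in one block. It shows that $P$ is a linear combination of minors. Group them by type. The group of a given type is determined by a tensor in $K^{\otimes\delta}$, and this tensor maps to zero in $\bigwedge^\delta K$ because $\deg P<\delta$. It is therefore a sum of pure tensors with two equal entries.

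If those two entries belong to variables in the same block, the minor is special up to sign. Otherwise its type has degree at most $\delta-1$ in each block, so it is a $u$-minor. ∎

## 4. Heights and vanishing on $Y$

Let $\eta:\widetilde Y\to Y$ be the normalization. A vector or polynomial over $F$ has *height at most $t$* if all its coefficients lie in $H^0(\widetilde Y,\mathcal O(G))$ for a single divisor $G$ of degree at most $t$.

**Lemma 4.** *The minors of a given type are spanned by minors of that type with height at most $h+\gamma$. The special minors are spanned by special minors of height at most $h+\gamma+1$.*

*Proof.* If $\delta=1$, the minors are multiples of the $X_a-x_a$, which have height at most $h$.

Let $\delta\ge2$. Put $t=h$ for the first assertion and $t=h+1$ for the second. Let $Q$ range over the divisors $Q_a$, and in the second case also over the $Q_{aa'}$. Let $\tilde\rho:\widetilde C\to\widetilde Y$ be the induced map, and fix $y\in\widetilde Y$.

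Choose a divisor $A$ on $\widetilde C$ whose class is general of degree $g(\widetilde C)-1+\delta+t$. A general class of degree at least $g(\widetilde C)-1$ is nonspecial, so $H^1(A-Q-\tilde\rho^*y)=0$ for every $Q$. Hence $H^0(A-Q)$ generates $\tilde\rho_*\mathcal O(A-Q)$ at $y$, and so it contains an $F$-basis of $K$.

A minor is $F$-linear in each $\beta_i$, so we may take $\beta_i\in H^0(A-Q_{a_i})$. A special minor is quadratic in the repeated entry. The values of a quadratic map are spanned by its values on a basis and on sums of two basis vectors. So we may take the repeated entry in $H^0(A-Q_{a_1a_2})$.

Now all $\beta_i$ and $x_{a_i}\beta_i$ lie in $H^0(A)$. The coefficients of the minor are therefore sections of $\det\tilde\rho_*\mathcal O(A)$. This line bundle has degree
$$\chi(\mathcal O(A))-\delta(1-g(\widetilde Y))=t+\delta g(\widetilde Y)\le t+\gamma .\qquad∎$$

**Lemma 5.** *Let $G$ be a divisor on $\widetilde Y$ of degree at most $t$. There is a nonzero fractional ideal $\mathcal L_G$ on $Y$ such that $H^0(G)\cdot\mathcal L_G\subset\mathcal O_Y$ and $H^1(\mathcal L_G(k))=0$ whenever $kD>t+2p-2$.*

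*Consequently, suppose $\mathcal M\subset\mathcal O_Y^{\oplus l}$ has torsion-free quotient and its generic stalk is spanned by vectors of height at most $t$. Then $H^1(\mathcal M(k))=0$ for the same $k$.*

*Proof.* Write the conductor as $\eta_*\mathcal O(-\Delta)\subset\mathcal O_Y$. Then $\deg\Delta\le2(p-g(\widetilde Y))$ by [S, Ch. IV, no. 11]. Take $\mathcal L_G=\eta_*\mathcal O(-G-\Delta)$. The vanishing holds because $kD-\deg G-\deg\Delta>2g(\widetilde Y)-2$.

Each spanning vector defines a map from some $\mathcal L_G$ to $\mathcal M$. The sum of finitely many of these maps has cokernel of finite length, so it is surjective on $H^1$. ∎

Lemmas 2–5 give the following.

**Corollary 6.** *Let $c$ be admissible. Then $H^1(\mathcal I_u(k))=0$ if $u\in\Omega$ and $k\ge c$. The same holds if $u\ge(\delta-1)\mathbf 1$ and $k\ge c+1$.* ∎

## 5. Syzygies near a point of $Y$

Let $M$ be a multigraded module over a polynomial ring, with degrees bounded below but not necessarily finitely generated. We write $\operatorname{reg}M\le t$ if the Koszul homology $\operatorname{Tor}_i(M,\Bbbk)$ vanishes in total degrees greater than $t+i$, for all $i$.

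If a commutative ring $O$ acts on $M$ in degree zero, an invertible $O$-linear change of variables does not change the Koszul complex. Adjoining a variable freely, or adjoining one that acts as zero, preserves regularity bounds.

An *orthant* is a set $v+\mathbb N^\tau$ with $\tau\subset N$, and $v$ is its *corner*. An *orthant filtration* of an upward closed subset of $\mathbb N^N$ is a finite chain of upward closed subsets, from the empty set to the whole set, whose successive differences are orthants. For $j\in\tau$, such a filtration can be refined by splitting $v+\mathbb N^\tau$ into $v+\varepsilon_j+\mathbb N^\tau$ and $v+\mathbb N^{\tau\setminus j}$.

Fix a closed point $y\in Y$. Let $(O,\mathfrak m)$ be its local ring, and put $B=(\rho_*\mathcal O_C)_y$. Choose $z_j\in V_j$ with no zero on $\rho^{-1}(y)$, and set
$$W_j=V_j/z_j\subset B,\qquad M_u=O\cdot\prod_jW_j^{u_j}.$$
Then $\mathcal R_y=\bigoplus M_uz^u$. The modules $M_u$ increase with $u$, and their union is $B$.

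**Lemma 7.** *There is an orthant filtration of $\mathbb N^N$ such that $M_u$ is constant on each orthant and each corner $v$ satisfies*
$$v(U)\le\nu[K_U:F]-1\qquad\text{for all }U\subset N. \tag{3}$$
*In particular, $\mathcal R_u=\rho_*\mathcal O_C(0,u)$ for $u\ge(\mu-1)\mathbf 1$.*

*Proof.* Given an orthant $v+\mathbb N^\tau$, let $v_U$ be $v$ with its coordinates outside $U$ set to zero. Put
$$L_U=\bigcup_{w\in\mathbb N^{\tau\cap U}}M_{v_U+w}.$$
We split orthants while maintaining the following property.

$(*)$ For every $U$, the image of $M_{v_U}$ in $L_U/\mathfrak mL_U$ has dimension at least $v(U)+1$.

The module $L_U\subset B\cap K_U$ is finite and torsion-free, of rank at most $[K_U:F]$. Choose $\theta\in\mathfrak m$ such that $O/\theta O$ has length $\operatorname{mult}_yY$. Then
$$\dim L_U/\mathfrak mL_U\le\operatorname{length}L_U/\theta L_U\le\nu[K_U:F].$$
So $(*)$ implies (3).

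The orthant $\mathbb N^N$ satisfies $(*)$, because there $L_U$ is a finite $O$-algebra and so $1\notin\mathfrak mL_U$.

Suppose an orthant satisfies $(*)$ but $M_u$ is not constant on it. By Nakayama's lemma, $M_v+\mathfrak mL_N\ne L_N$. So there is $j\in\tau$ with
$$W_jM_v\not\subset M_v+\mathfrak mL_N. \tag{4}$$
Split the orthant along this $j$.

On the piece $v+\mathbb N^{\tau\setminus j}$, each $L_U$ is replaced by a submodule $L'_U$. Elements of $M_{v_U}$ that are independent modulo $\mathfrak mL_U$ are also independent modulo $\mathfrak mL'_U$. So $(*)$ persists.

On the piece $v+\varepsilon_j+\mathbb N^\tau$, each $L_U$ is unchanged, and we need the image in $(*)$ to grow when $j\in U$. If it did not, we would have $W_jM_{v_U}\subset M_{v_U}+\mathfrak mL_U$. Multiplying by $M_{v-v_U}$ would contradict (4).

In each piece either $|v|$ increases or $\tau$ shrinks. Since $|v|\le\mu-1$ by (3), the process stops.

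Finally, the first orthant of the chain is upward closed. So it has $\tau=N$, and $M_u=B$ on it. Its corner satisfies $|v|\le\mu-1$, which gives the last assertion. ∎

For a multigraded $S'$-module $M$, put $M_\Omega=\bigoplus_{u\in\Omega}M_u$. This is an exact functor.

**Lemma 8.** *For $\alpha\in\mathbb N^N$ we have $\operatorname{reg}S'(-\alpha)_\Omega\le\max_T\big(\tilde f(T)+\alpha(N\setminus T)\big)$.*

*Proof.* We first show that $\tilde f$ is supermodular, that is,
$$\tilde f(T\cup T')+\tilde f(T\cap T')\ge\tilde f(T)+\tilde f(T').$$
The function $f$ is monotone. The inequality $[K_{U\cup U'}:K_U]\le[K_{U'}:K_{U\cap U'}]$ gives $f(T\cup T')f(T\cap T')\ge f(T)f(T')$. If $f(T\cap T')\ge2$, use $xy/z\ge x+y-z$ for $x,y\ge z$. If $f(T\cap T')=1$ and $f(T),f(T')\ge2$, use $xy\ge x+y$. The remaining case follows from monotonicity.

Next let $\psi$ be any integer-valued supermodular function with $\psi(\emptyset)=0$. We claim that
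$$\Omega(\psi)=\{w\ge0:w(T)\ge\psi(T)\text{ for all }T\}$$
has an orthant filtration whose corners satisfy $|v|\le\max\psi$.

Use induction on $\max\psi$ plus the number of coordinates. The case $\max\psi=0$ is trivial. Otherwise the maximizers of $\psi$ are nonempty and closed under intersection, so some $j$ lies in all of them. Split $\Omega(\psi)$ into two parts.

* The part with $w_j\ge1$ is $\varepsilon_j+\Omega(\psi_1)$, where $\psi_1(T)=\psi(T)-|T\cap\{j\}|$. This function is supermodular, and $\max\psi_1=\max\psi-1$.
* The part with $w_j=0$ is empty if $\psi(\{j\})>0$. Otherwise it is $\Omega(\psi_2)$ in the other coordinates, where $\psi_2(T)=\max\{\psi(T),\psi(T\cup j)\}$ is again supermodular.

This proves the claim.

Apply it to $\psi(T)=\tilde f(T)-\alpha(T)$, for which $S'(-\alpha)_\Omega=S'_{\Omega(\psi)}(-\alpha)$. Let $\mathfrak m_j$ be the homogeneous maximal ideal of $\operatorname{Sym}V_j$. The subquotient of $S'$ on an orthant $v+\mathbb N^\tau$ is
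$$\bigotimes_{j\in\tau}\mathfrak m_j^{v_j}\otimes\bigotimes_{j\notin\tau}\mathfrak m_j^{v_j}/\mathfrak m_j^{v_j+1},$$
which has regularity $|v|$. So $\operatorname{reg}S'(-\alpha)_\Omega\le|\alpha|+\max\psi$. ∎

**Proposition 9.** *Let $c$ be admissible. There is a graded ideal sheaf $\mathcal J\subset\mathcal I$ of $\mathcal O_Y\otimes S'$ such that:*

1. *$\mathcal J_u=\mathcal I_u$ for $u\in\Omega$;*
2. *$H^1(\mathcal J_u(k))=0$ for all $u$ and all $k\ge c$;*
3. *$\operatorname{reg}\mathcal J_y\le\mu$ for every closed point $y\in Y$.*

*Proof.* Suppose first that $\nu[K_{\{j\}}:F]\ge2$ for all $j\in N$. Take $\mathcal J=\mathcal I_\Omega$. Property 1 is clear, and property 2 is Corollary 6.

Lemma 7 filters $\mathcal R_y$ by $S'$-modules of the form $L[z_j:j\in\tau](-v)$, where $L$ is a module over $O[W_j:j\in\tau]$. After a linear change of variables over that ring, all variables other than these $z_j$ act as zero. So $\operatorname{Tor}_i$ of such a module lies in degrees $v+w$ with $w\ge0$ and $|w|=i$.

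Since $\mathcal I_0=0$, we have $\operatorname{Tor}_i(\mathcal I_y,\Bbbk)\cong\operatorname{Tor}_{i+1}(\mathcal R_y,\Bbbk)$. By (3), each summand $S'(-\alpha)$ in step $i$ of the minimal free $S'$-resolution of $\mathcal I_y$ satisfies
$$\alpha(U)\le\nu[K_U:F]+i\qquad\text{for all }U .$$

We claim that $\tilde f(T)+\alpha(U)\le\mu+i$ for $U=N\setminus T$. This is clear if $\tilde f(T)=0$ or $U=\emptyset$. Otherwise $f(T)$ and $\nu[K_U:F]$ are both at least $2$, so their sum is at most their product, which is $\mu$.

Now apply the functor $(-)_\Omega$ to the resolution. By Lemma 8 the $i$th term has regularity at most $\mu+i$. Property 3 follows.

In the remaining case $Y$ is smooth and $N_0=\{j:K_{\{j\}}=F\}$ is nonempty. Let $\mathcal A$ be the ideal generated by the $\mathcal I_{\varepsilon_j}$ with $j\in N_0$, and take $\mathcal J=\mathcal I_\Omega+\mathcal A$.

For $j\in N_0$ we have $W_j\subset B\cap F=O$. So $\mathcal A_y$ is generated by part of an $O$-basis of the linear forms. Hence $\operatorname{reg}\mathcal A_y\le1$, and $(\mathcal O_Y\otimes S')/\mathcal A$ is torsion-free. The generic stalk of $\mathcal A_u$ is spanned by monomial multiples of forms $X_a-x_a$, which have height at most $h$. Since $\mathcal J_u=\mathcal A_u$ for $u\notin\Omega$, Lemma 5 and Corollary 6 give property 2.

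Let $\mathcal I''$ and $\Omega''$ be the analogues of $\mathcal I$ and $\Omega$ for the blocks in $N\setminus N_0$. Then $\Omega=\Omega''\times\mathbb N^{N_0}$ and
$$\mathcal J_y/\mathcal A_y\cong(\mathcal I''_y)_{\Omega''}[z_j:j\in N_0].$$
These blocks still generate $K$, so the filtration of Lemma 7 and the argument of the first case apply to them. This gives $\operatorname{reg}\mathcal J_y/\mathcal A_y\le\mu$, and hence property 3. ∎

## 6. Linear resolutions

**Theorem 10.** *If $c$ is admissible, then $\mathcal I_C$ has a linear resolution of every degree $t\ge c+\mu+1$.*

*Proof.* Let $S=\operatorname{Sym}V_1\otimes S'$. With $\mathcal J$ as in Proposition 9, consider the sheaf of $S$-modules $\mathcal M=\bigoplus_{k\ge c}\mathcal J(k)$ on $Y$, and put $M=H^0(\mathcal M)$.

Let $\mathcal H_i$ be the homology sheaves of the Koszul complex of $\mathcal M$ on all the variables of $S$. Choose $z_1\in V_1$ not vanishing at $y$. Then $\mathcal M_y=z_1^c\mathcal J_y[z_1]$, and after an $O$-linear change of variables the other variables in $V_1$ act as zero. So $\mathcal H_i$ vanishes in total degrees greater than $c+\mu+i$.

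The terms of this Koszul complex have no $H^1$, so its hypercohomology is $\operatorname{Tor}^S(M,\Bbbk)$. Since $Y$ is a curve, we get exact sequences
$$0\to H^1(\mathcal H_{i+1})\to\operatorname{Tor}^S_i(M,\Bbbk)\to H^0(\mathcal H_i)\to0 .$$
Hence $\operatorname{reg}M\le c+\mu+1$.

By admissibility, $\operatorname{Sym}^kV_1\to H^0(\mathcal O_Y(k))$ is onto for $k\ge c$. Let $\mathfrak a\subset\bigoplus_{k\ge c}\operatorname{Sym}^kV_1\otimes S'$ be the preimage of $M$. It is an ideal of $S$, and there is an exact sequence
$$0\to(I_Y)_{\ge c}\otimes S'\to\mathfrak a\to M\to0 ,$$
where $I_Y$ is the homogeneous ideal of $Y$. Admissibility also gives $H^1(\mathcal O_Y(c))=0$, so $I_Y$ is $(c+2)$-regular. Therefore $\operatorname{reg}\mathfrak a\le c+\mu+1$.

For $k\ge c$ and $u\in\Omega$ we have $\mathfrak a_{(k,u)}=H^0(\mathcal I_C(k,u))$. So $\mathfrak a$ sheafifies to $\mathcal I_C$. For $t\ge\operatorname{reg}\mathfrak a$, the truncation of $\mathfrak a$ to total degrees at least $t$ has a linear minimal free resolution [EG]. This resolution is finite and multigraded, and its sheafification is the required one. ∎

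**Proof of Theorem A.** Here $h=e_n$. If $e_n-1$ is admissible, apply Theorem 10 and the bound $\mu\le e_1$. Otherwise, by Lemma 1 and (1), $Y$ is smooth, $\bar e=e_1=e_n\ge2$ and $\mu=1$. Then $c=e_n$ is admissible, and $c+\mu+1=e_n+2\le e_1+e_n$. ∎

## 7. Regularity

The sheaf $\mathcal O_{\mathbb P}$ is $0$-regular. So for $m\ge0$, the sheaf $\mathcal I_C$ is $m$-regular provided that
$$H^1(\mathcal I_C(m-\varepsilon_i))=0\ \text{ for all }i,\qquad H^1(\mathcal O_C(m-w))=0\ \text{ for all } w\ge 0 \text{ with }|w|=2. \tag{5}$$
For $m\ge\mathbf 1$ these conditions are also necessary, since then $H^1(\mathcal O_{\mathbb P}(m-w))=0$.

**Proposition 11.** *Let $c$ be admissible.*

*(a) Let $u\ge(\mu-1)\mathbf 1$. Then $H^1(\mathcal I_C(k,u))=0$ for $k\ge c+1$, and also for $k=c$ if $u\in\Omega$.*

*(b) If $H^1(\mathcal O_Y(c-1))=0$ and $s\ge\max\{\mu,2\}$, then $\mathcal I_C$ is $(c+1,s,\dots,s)$-regular.*

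*Proof.* (a) Consider the maps
$$H^0(\mathcal O_{\mathbb P}(k,u))\to H^0(\mathcal O_Y(k))\otimes S'_u\to H^0(\mathcal O_C(k,u)).$$
The first is onto by admissibility. The second is onto by Lemma 7 and Corollary 6.

(b) The first condition in (5) follows from (a), because $s\mathbf 1\in\Omega$.

For the second, write $(k,u)=(c+1,s\mathbf 1)-w$ with $|w|=2$. Then $u\ge0$ and $H^1(\mathcal O_Y(k))=0$. If $\mathcal R_u$ has rank $\delta$, then $\mathcal O_Y\otimes S'_u\to\rho_*\mathcal O_C(0,u)$ is generically onto, and the vanishing follows.

Suppose instead that the rank is less than $\delta$. Let $W_j$ now denote the span of $1$ and the $x_a$ in block $j$. Since $FW_j^{\delta-1}=K_{\{j\}}$ and $s\ge\delta$, we must have $w=2\varepsilon_j$ for some $j\in N$. So $k=c+1$, and $K'W_j^{s-2}\ne K$, where $K'=K_{N\setminus j}$. The chain
$$K'\subset K'W_j\subset\dots\subset K'W_j^{s-1}$$
is then strictly increasing. It has $s\ge\delta$ terms, so their dimensions over $F$ are exactly $1,2,\dots,\delta$. Thus $K'=F$, and $FW_j=F+Fx$ for one of the coordinates $x=x_a$. In particular $K=F(x)$.

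By Lemma 4 there is a minor $\lambda_0X_a^\delta+\dots+\lambda_\delta$ with $\lambda_0\ne0$ and all $\lambda_i\in H^0(G)$, where $\deg G\le h+\gamma$. The elements
$$\zeta_i=\lambda_0x^i+\dots+\lambda_i=-(\lambda_{i+1}x^{-1}+\dots+\lambda_\delta x^{i-\delta}),\qquad0\le i<\delta,$$
form an $F$-basis of $K$.

The function $x$ is regular at the singular points of $C$, so at every point of $C$ either $x$ or $x^{-1}$ is regular. The two expressions for $\zeta_i$ therefore show that $\zeta_i\mathcal L_G\subset\rho_*\mathcal O_C$. We obtain a generically surjective map $\mathcal L_G^{\oplus\delta}\to\rho_*\mathcal O_C$, and Lemma 5 gives $H^1(\mathcal O_C(k,0))=0$. Since $u\ge0$, also $H^1(\mathcal O_C(k,u))=0$. ∎

**Proof of Theorem B.** Suppose $e_1\ge2$. If $\bar e<e_n$, then $c=e_n-1$ is admissible by Lemma 1, and $H^1(\mathcal O_Y(c-1))=0$ because $c-1\ge\bar e-1$. Apply Proposition 11(b) with $s=e_1$.

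If $\bar e=e_n$, then all the $e_i$ have the same value $e$, and any factor may be placed first. So we may assume that $\bar e=e$ for every choice of first factor. Then each projection is birational, and $c=e$ is admissible for each of them. We check (5) for $b=(e,\dots,e)$.

* The vector $b-\varepsilon_i$ has a coordinate equal to $e$, and all its coordinates are at least $e-1$. Place that factor first and apply Proposition 11(a).
* For $|w|=2$, the vector $b-w$ is nonnegative and has a coordinate $k\ge e-1$. Place that factor first. Then $H^1(\mathcal O_Y(k))=0$, and birationality gives $H^1(\mathcal O_C(b-w))=0$.

Finally suppose $e_1=1$. Then $C\cong Y\cong\mathbb P^1$ and $\mu=1$, and $c=e_n-1$ is admissible. Proposition 11(a) gives the first condition in (5) for every $m\ge b$. The second says that $\deg\mathcal O_C(m-w)\ge-1$ whenever $|w|=2$. This is the stated inequality. ∎

**Proof of Theorem C.** Here $\delta=1$, $\gamma=0$ and $\mu=\nu$. The definition of $\sigma$ makes $c=\sigma-1$ admissible. Since $\sigma\geq\operatorname{reg}\mathcal I_Y$, we also have $H^1(\mathcal O_Y(c-1))=0$. Apply Theorem 10 and Proposition 11(b).

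For the last assertion, [GLP] gives $\operatorname{reg}\mathcal I_Y\le e_1+1$, and (1) gives $2p-2\le(e_1-2)(e_1+1)\le(e_1-2)d_1$. ∎

## 8. Proof of Theorem D

**Part 1.** Take a smooth curve in $\mathbb P^1\times\mathbb P^1$ whose equation has bidegree $(e_n,e_1)$. Embed the surface in $(\mathbb P^1)^n$ by $(x,y)\mapsto(x,y,\dots,y)$. The curve has multidegree $(e_1,e_n,\dots,e_n)$. Any form of total degree less than $e_1+e_n$ that vanishes on it vanishes on the whole surface.

**Part 2.** Fix $j$ and an integer $s\ge1$ with $s\le e_i$ for all $i\ne j$. Assume that $r_j=1$ or $s\le e_j+1$. Let $G$ be a set of $s$ points of $\mathbb P^1$. Define a map $\mathbb P^1\to\mathbb P$ by the following linear systems.

* For $i\ne j$, take $r_i$ independent forms of degree $d_i$ vanishing on $G$, together with one general form.
* For $i=j$, take $r_j-1$ independent forms of degree $d_j$ vanishing on $G$, together with a general pencil.

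The assumptions on $s$ make these choices possible, and the systems have no base points.

A general pencil embeds any prescribed finite subscheme of $\mathbb P^1$. In particular it embeds the fibre of another projection that contains $G$. So the map is birational onto a nondegenerate curve $C$ of multidegree $(d_i)$. It sends $G$ to $s$ distinct points of a line $\ell\ne C$ that varies only in the $j$th factor.

If $\mathcal I_C$ is $m$-regular, then $\mathcal I_C(m)$ is globally generated. Some form of degree $m$ then vanishes on $C$ but not on $\ell$, so $m_j\ge s$. Take $s=e_1$ for $j\ge2$, and $s=e_2$ for $j=1$. The last assertion now follows from Theorem B.

**Part 3.** Put $k=\lfloor(d_2+2p-2)/d_1\rfloor$, and choose an effective divisor $E$ of degree $d_2+2p-2-kd_1$. The line bundle $A=\mathcal O_Y(k)\otimes\omega_Y^{-1}(E)$ has degree $d_2\ge\max\{1,2p\}$, so it has a pencil without base points. Let $C$ be the graph of this pencil.

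Suppose $\mathcal I_C$ is $m$-regular with $m_1\le k+1$. Then $H^1(\mathcal I_C(k,u))=0$ for $u\gg0$. So the sequence
$$0\to\omega_Y(-E)^{\oplus u}\to\mathcal O_Y(k)^{\oplus(u+1)}\to\mathcal O_Y(k)\otimes A^u\to0$$
is exact on global sections, and its first map is injective on $H^1$. By Serre duality,
$$u\,h^0(\mathcal O(E))\le(u+1)\,h^0(A^{-1}(E))\qquad\text{for }u\gg0 .$$
But $h^0(A^{-1}(E))<h^0(\mathcal O(E))$, since a general member of the pencil is disjoint from $E$. This is a contradiction. ∎

## References

[C] J. Cobb, *Syzygies of curves in products of projective spaces*, Math. Z. 306 (2024). Cited from arXiv:2301.05979.

[CH] A. Conca and J. Herzog, *Castelnuovo–Mumford regularity of products of ideals*, Collect. Math. 54 (2003).

[E] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.

[EG] D. Eisenbud and S. Goto, *Linear free resolutions and minimal multiplicity*, J. Algebra 88 (1984).

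[GLP] L. Gruson, R. Lazarsfeld and C. Peskine, *On a theorem of Castelnuovo, and the equations defining space curves*, Invent. Math. 72 (1983).

[HT] J. Herzog and Y. Takayama, *Resolutions by mapping cones*, Homology Homotopy Appl. 4 (2002).

[L] V. Lozovanu, *Regularity of smooth curves in biprojective spaces*, J. Algebra 322 (2009). Cited from arXiv:0811.2407.

[LS] V. Lozovanu and G. G. Smith, *Vanishing theorems and the multigraded regularity of nonsingular subvarieties*, arXiv:1208.0484.

[MS1] D. Maclagan and G. G. Smith, *Multigraded Castelnuovo–Mumford regularity*, J. Reine Angew. Math. 571 (2004).

[MS2] D. Maclagan and G. G. Smith, *Uniform bounds on multigraded regularity*, J. Algebraic Geom. 14 (2005).

[S] J.-P. Serre, *Algebraic Groups and Class Fields*, Springer, 1988.
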